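\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}[1][Proof]{\noindent{\bf #1 : }}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bQ}{\bar Q}
\newcommand{\bT}{\bar T}
\newcommand{\bD}{\bar D}
\newcommand{\bI}{\bar I}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{Defi}{Definition}

\title{\bf A Short Proof of the Gamarnik--Hasenbein \\ Instability Theorem for Queueing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{{\bf Keywords:} Rate stability, fluid models, pathwise comparison.}

\begin{abstract}
A multitype queueing network is rate stable under every non-idling policy if its fluid model is globally weakly stable. Gamarnik and Hasenbein proved a converse for fluid models with a finite decomposition property, a class that contains all two station models. If such a model is not globally weakly stable, then some non-idling policy makes the number of jobs grow linearly with probability one. Their proof keeps the stochastic network close to a divergent fluid solution through a long series of large deviations estimates.

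We give a short, self-contained proof of their theorem. The queue lengths need only be kept \emph{above} the fluid levels, up to a small error. This one-sided bound propagates by itself, and it is trivial at the stations where the fluid level is zero. The resulting comparison is deterministic, and a single estimate based on the strong law of large numbers completes the proof. Only a qualitative part of the decomposition property is used, and we verify it for two stations in a few lines.
\end{abstract}

\section{Introduction}

Fluid models became a standard route to the stability of multiclass queueing networks through the work of Rybko and Stolyar~\cite{RS}, Dai~\cite{Dai95}, Stolyar~\cite{Sto} and Chen~\cite{Chen}. One replaces the random interarrival and service times by their means, shows that all solutions of the resulting equations are stable, and concludes that the network is stable. The opposite implication is harder, because a solution of the equations need not describe anything that the network actually does. The instability criteria of Dai~\cite{Dai96}, Meyn~\cite{Meyn} and Puhalskii and Rybko~\cite{PR} accordingly require a whole family of fluid trajectories to behave badly. For a fixed policy, the examples of Bramson~\cite{Bra} and of Dai, Hasenbein and Vande Vate~\cite{DHV} show that one bad solution is not enough.

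Gamarnik and Hasenbein~\cite{GH} showed that one bad solution is enough when the policy may be chosen freely among the non-idling ones. Suppose the fluid model has their finite decomposition property (FDP) and has a solution that leaves the empty state. Their main theorem, Theorem~7 in the arXiv version whose numbering we follow, gives a non-idling policy under which the number of jobs diverges linearly. Together with the results of Chen~\cite{Chen} and of Dai and Vande Vate~\cite{DV}, it characterizes global rate stability for networks with two stations.

The proof in~\cite{GH}, which is the only one we know, first builds a linearly divergent fluid solution from an arbitrary initial state. It then decomposes this solution into a controlled number of pieces and shows that the network can track it from both sides. Tracking is proved by nested inductions, with large deviations estimates on a grid of times at each step.

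In this paper we prove the same theorem with three simplifications.
\begin{enumerate}
\item We only prove that the queues stay above the fluid levels. Stations that are empty in the fluid solution then need no analysis. The comparison is a single deterministic statement, Lemma~\ref{lem:compare}, which replaces Proposition~2 and Lemmas~8--13 of~\cite{GH}.
\item A lower bound permits us to ignore surplus jobs, so we may look at the longest queue alone. Hence finitely many fluid solutions on a bounded interval suffice, one for each class. We need neither a divergent fluid solution nor a bound on the number of pieces.
\item One event of probability at least $1/2$, supplied by the strong law of large numbers, controls the network at all future scales at once. There are no failure probabilities to sum over grid points or scales.
\end{enumerate}

Several ideas are taken from~\cite{GH}. These are the treatment of additional fluid as low priority, the imitation of the fluid time allocations, the induction along routes combined with the capacity constraint at busy stations, and the scheme of doubling and restarting. The linear interpolation that we use for two stations is also theirs, and builds on Bertsimas, Gamarnik and Tsitsiklis~\cite{BGT}. Policies that follow a fluid trajectory were studied earlier, for purposes of optimal control, by Maglaras~\cite{Mag} and B\"auerle~\cite{Bau}. Our proof of the main theorem does not invoke a result from any of these papers.

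Section~\ref{sec:prelim} describes the two models, and Section~\ref{sec:main} states the results. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:concl} closes with an example showing that the decomposition hypothesis cannot simply be deleted.

\section{Preliminaries -- Models and Assumptions}\label{sec:prelim}

For a function $f$ we write $f(s,t)=f(t)-f(s)$. For a non-negative vector $q$ we write $\|q\|=\sum_k q_k$ and $|q|=\max_k q_k$. Inequalities between vectors are coordinatewise.

\subsection{The stochastic network}

\subsubsection{Description}

There are $J$ single-server stations and $I$ types of jobs. Type $i$ follows a fixed route of $J_i$ stages, which may visit a station more than once. The jobs at stage $j$ of this route form the \emph{class} $k=(i,j)$. There are $d=\sum_iJ_i$ classes, and $k\in\sigma$ means that class $k$ is served at station $\sigma$. We regard the arrival stream of type $i$ as a stage $(i,0)$, called a \emph{source}. Every class $k=(i,j)$ then has a predecessor $k^-=(i,j-1)$.

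Each class or source $k$ has a sequence $Z^k_1,Z^k_2,\ldots$ of service or interarrival times, with mean $1/\mu_k\in(0,\infty)$ and counting process
\[
N_k(u)=\max\{m:Z^k_1+\cdots+Z^k_m\le u\}.
\]
Let $T_k(t)$ be the time spent serving class $k$ during $[0,t]$, and put $T_k(t)=t$ for a source. The output of $k$ is $D_k(t)=N_k(T_k(t))$. The queue lengths $Q_k$ and the service allocations satisfy
\begin{equation}\label{eq:net}
Q_k(t)=Q_k(0)+D_{k^-}(0,t)-D_k(0,t)\ge0,
\qquad
\sum_{k\in\sigma}T_k(s,t)\le t-s\quad(s\le t).
\end{equation}
An \emph{initial state} specifies $Q(0)$ and the residual interarrival and service times at time $0$. These residual times replace the first terms of the corresponding sequences.

A \emph{policy} decides from the observed history which class each station serves. As in~\cite{GH}, service is head-of-the-line within each class and preemptive resume. A policy is \emph{non-idling} if every station works whenever it holds a job. The network is \emph{globally rate stable} if, under every non-idling policy and from every initial state, $D_{(i,J_i)}(t)/t\to\mu_{(i,0)}$ almost surely for all $i$. By (\ref{eq:net}) and the strong law, this forces $\|Q(t)\|/t\to0$.

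\subsubsection{Stochastic assumptions}

We work under the assumptions of~\cite{GH}.

\begin{itemize}
\item {\bf Assumption A:} Each sequence $(Z^k_m)_{m\ge1}$ is i.i.d. As usual, and as is implicit in~\cite{GH}, different sequences are independent.

\item {\bf Assumption B:} For every $\epsilon>0$ there are $V,L>0$ such that, for all $k$, $z>0$ and $r\ge0$,
\[
\pr\big\{|N_k(z+r)-\mu_kr|\ge\epsilon r \;\big|\; Z^k_1\ge z\big\}\le Ve^{-Lr}.
\]

\item {\bf Assumption C:} From every initial state and under every policy, $\sup_t\|Q(t)\|=\infty$ almost surely.
\end{itemize}

In~\cite{GH}, Assumption B includes a similar bound for partial sums, which we do not need. In fact we use B only to control residual times. Take $\epsilon=\min_k\mu_k$ and note that $Z^k_1>z+r$ means $N_k(z+r)=0$. This gives $\pr\{Z^k_1>z+r\mid Z^k_1\ge z\}\le Ve^{-Lr}$. Taking limits from the right in $z$, we obtain
\begin{equation}\label{eq:residual}
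\pr\{Z^k_1>z+r\mid Z^k_1>z\}\le Ve^{-Lr}\qquad(z,r\ge0)
\end{equation}
whenever the conditioning event has positive probability.

\subsection{The fluid model}

\subsubsection{Fluid solutions}

A \emph{fluid solution} $(\bQ,\bT)$ consists of non-decreasing functions $\bT_k$ with $\bT_k(0)=0$, where $\bT_k(t)=t$ for sources, and of class levels
\begin{equation}\label{eq:fluid}
\bQ_k(t)=\bQ_k(0)+\bD_{k^-}(t)-\bD_k(t)\ge0,\qquad\text{where }\bD_k=\mu_k\bT_k .
\end{equation}
For each station put $\bQ_\sigma=\sum_{k\in\sigma}\bQ_k$ and $\bI_\sigma(t)=t-\sum_{k\in\sigma}\bT_k(t)$. We require that
\begin{equation}\label{eq:nonidle}
\bI_\sigma\text{ is non-decreasing}\qquad\text{and}\qquad\int\bQ_\sigma\,d\bI_\sigma=0 .
\end{equation}
Thus all our fluid solutions are non-idling. Each $\bT_k$ is $1$-Lipschitz, so $\bQ$ is continuous. The equations are invariant under a shift of the time origin and under \emph{scaling by $\beta>0$}, which produces $(\beta\bQ(t/\beta),\beta\bT(t/\beta))$.

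The fluid model is \emph{globally weakly stable} if every fluid solution with $\bQ(0)=0$ has $\bQ\equiv0$.

\subsubsection{Finite decompositions}

Call a fluid solution on $[0,\theta]$ \emph{nowhere zero} if $\bQ(t)\ne0$ for all $t\in[0,\theta]$. The property FDP of~\cite{GH} asks for constants $\nu,B$ such that every nowhere zero solution $\bQ$ on $[0,\theta]$ admits a fluid solution $\tilde Q$ and times $0=t_0<\cdots<t_M=\theta$ with the following properties.
\begin{itemize}
\item $M\le B+\nu\theta/\min\|\bQ\|$ and $\min\|\tilde Q\|\ge\min\|\bQ\|$.
\item $\tilde Q(t_m)=\bQ(t_m)$ for every $m$.
\item On each $(t_m,t_{m+1})$, each $\tilde Q_\sigma$ is either always positive or always zero.
\end{itemize}
We need less than this.

\begin{Defi}
A \emph{plan} is a nowhere zero fluid solution on an interval $[0,\theta]$, together with a division of $[0,\theta]$ into finitely many closed intervals, called \emph{pieces}, such that on each piece each station is \emph{busy} ($\bI_\sigma$ is constant) or \emph{empty} ($\bQ_\sigma\equiv0$).

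The fluid model has the \emph{weak FDP} if, for every nowhere zero fluid solution on an interval $[0,\theta]$, there is a plan on $[0,\theta]$ with the same levels at times $0$ and $\theta$.
\end{Defi}

By (\ref{eq:nonidle}) and continuity, the solution $\tilde Q$ above is a plan. Hence FDP implies the weak FDP.

\section{Main Results}\label{sec:main}

The following statement contains the main theorem of~\cite{GH}.

\begin{theorem}\label{thm:main}
Let a multitype network satisfy Assumptions A, B and C. Suppose that its fluid model is not globally weakly stable and has FDP, or merely the weak FDP. Then there is a constant $\gamma>0$, depending only on the fluid model, such that from every initial state some non-idling policy gives
\[
\liminf_{t\to\infty}\frac{\|Q(t)\|}{t}\ge\gamma\qquad\text{almost surely.}
\]
\end{theorem}

For two stations the decomposition hypothesis holds automatically.

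\begin{prop}\label{prop:two}
Every fluid model with $J=2$ has the weak FDP.
\end{prop}

Chen~\cite{Chen} proved that global weak stability of the fluid model implies global rate stability of the network. Dai and Vande Vate~\cite{DV} proved that a two station multitype fluid model is globally weakly stable if and only if $\rho^*\le1$, where $\rho^*$ is their maximum virtual traffic intensity. Combining these two results with Theorem~\ref{thm:main} and Proposition~\ref{prop:two}, we recover both corollaries of~\cite{GH}.

\begin{coro}
Let $J=2$ and let Assumptions A, B and C hold. Then global rate stability of the network, global weak stability of its fluid model and the inequality $\rho^*\le1$ are equivalent. When they fail, the conclusion of Theorem~\ref{thm:main} holds.
\end{coro}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Growing fluid solutions}

We begin by constructing one growing plan for each class. Let $e_k$ denote the unit vector of class $k$.

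\begin{lemma}\label{lem:plans}
Under the hypotheses of Theorem~\ref{thm:main} there are an integer $\theta\ge1$ and, for each class $k$, a plan $(\bQ^k,\bT^k)$ on $[0,\theta]$ with $\bQ^k(0)=e_k$ and $|\bQ^k(\theta)|\ge3$.
\end{lemma}

\proof
Take a fluid solution that starts at zero and is non-zero at some time $\theta$. Move the time origin to its last zero before $\theta$, and then scale by a suitable large factor. We obtain a solution $(\bQ,\bT)$ on $[0,\theta]$ with $\theta$ an integer, $\bQ(0)=0$, $\bQ\ne0$ on $(0,\theta]$ and $|\bQ(\theta)|\ge3$.

It suffices to find, for any $q\ge0$, a fluid solution that starts at $q$ and dominates $\bQ$. For $q=e_k$ such a solution is nowhere zero, and the weak FDP then gives the required plan.

We serve the extra fluid $q$ in the idle time of $(\bQ,\bT)$, using the usual one-dimensional reflection formula. Treat the classes one at a time, in increasing order of stage, and let $U_l$ denote the extra time given to $l$, with $U_l=0$ for sources. Let $F_\sigma$ be the idle time still available at $\sigma$, so that initially $F_\sigma=\bI_\sigma$. When class $l\in\sigma$ is treated, put
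\[
w_l=\frac{q_l+\mu_{l^-}U_{l^-}}{\mu_l},\qquad
F'(t)=\max_{s\le t}\big(F_\sigma(s)-w_l(s)\big)^+,\qquad
U_l=F_\sigma-F'.
\]
Since $w_l$ is non-negative, continuous and non-decreasing, we have $F'(0)=0$ and $0\le F'(s,t)\le F_\sigma(s,t)$ for $s\le t$. Hence $U_l$ is continuous and non-decreasing, with $U_l(0)=0$. The extra level
\[
Y_l=q_l+\mu_{l^-}U_{l^-}-\mu_lU_l=\mu_l\big(F'-(F_\sigma-w_l)\big)
\]
is non-negative, and $F'$ is constant on every interval where $Y_l>0$. Replace $F_\sigma$ by $F'$ and pass to the next class.

At the end, $(\bQ+Y,\bT+U)$ satisfies (\ref{eq:fluid}), and its idle time at $\sigma$ is the final $F_\sigma$. The increments of this function are bounded by those of all its earlier versions. It is therefore constant on every interval where $\bQ_\sigma>0$, and on every interval where $Y_l>0$ for a class $l\in\sigma$. This gives (\ref{eq:nonidle}).
\qed

\subsection{Plans in networks with two stations}

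\proof[Proof of Proposition~\ref{prop:two}]
Let $(\bQ,\bT)$ be nowhere zero on $[0,\theta]$. By uniform continuity, $[0,\theta]$ divides into finitely many closed intervals, on each of which one of the two stations has a positive level throughout. Consider such an interval $[a,b]$, say with $\bQ_{\sigma_1}>0$, so that $\sigma_1$ is busy.

If $\bQ_{\sigma_2}$ has no zero in $[a,b]$, then both stations are busy. Otherwise let $a'$ and $b'$ be its first and last zeros there. Both stations are busy on $[a,a']$ and on $[b',b]$. On $[a',b']$ replace $(\bQ,\bT)$ by the linear interpolation of its endpoint values. This preserves (\ref{eq:fluid}) and all the monotonicity conditions. It leaves $\sigma_1$ busy with a positive level and makes $\sigma_2$ empty, so (\ref{eq:nonidle}) holds as well. Doing this on each interval $[a,b]$ produces a plan.
\qed

\subsection{Paths of the stochastic network}

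\subsubsection{Following a plan}

Fix an order of the classes. The \emph{default rule} is that each station serves its first non-empty class.

Let $(\bQ,\bT)$ be a plan on $[0,h]$, where $h$ is an integer. Within each unit interval $[m,m+1)$, station $\sigma$ reserves a half-open slot of length $\bT_k(m,m+1)$ for each $k\in\sigma$. The slots can be taken disjoint because $\bI_\sigma$ is non-decreasing. The network \emph{follows the plan} if each station serves the owner of the current slot whenever that class has a job, and uses the default rule at all other times. This rule is non-idling. For $s\le t$ it guarantees that
\begin{equation}\label{eq:slots}
Q_k>0\text{ on }(s+1,t]\quad\Longrightarrow\quad T_k(s,t)\ge\bT_k(s,t)-3 .
\end{equation}
Indeed, class $k$ uses its whole slot in each unit interval $[m,m+1)$ contained in $[s+1,t]$, and these intervals cover $[s,t]$ except for a set of length at most $3$.

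\subsubsection{A one-sided comparison}

The next lemma is the core of the proof, and it involves no probability. With maxima taken over classes, let
\[
\mu_{\max}=\max_k\mu_k,\qquad\kappa=\max_{k,l}\mu_k/\mu_l,\qquad C=11d^2\kappa .
\]

\begin{lemma}\label{lem:compare}
Let the network follow a plan on $[0,h]$ with at most $M$ pieces, starting from $Q(0)\ge\bQ(0)$. Suppose that, for some $\Delta\ge3\mu_{\max}$ and for all classes and sources $k$,
\begin{equation}\label{eq:noise}
|D_k(s,t)-\mu_kT_k(s,t)|\le\Delta\qquad(0\le s\le t\le h).
\end{equation}
Then $Q_k(t)\ge\bQ_k(t)-C^M\Delta$ for all classes $k$ and all $t\in[0,h]$.
\end{lemma}

\proof
Let $[a,b]$ be a piece, and suppose that $Q_k(a)\ge\bQ_k(a)-x$ for all classes $k$, where $x\ge\Delta$. We show that $Q_k\ge\bQ_k-Cx$ on $[a,b]$. The lemma then follows by induction over the pieces.

Let $L_k(t)=\bD_k(a,t)-D_k(a,t)$ be the amount by which $k$ lags behind the plan. By (\ref{eq:net}) and (\ref{eq:fluid}),
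\begin{equation}\label{eq:lag}
Q_k(t)\ge\bQ_k(t)-x-L_{k^-}(t)+L_k(t)\qquad(a\le t\le b).
\end{equation}

{\bf No class lags far behind.} We claim that $L_k\le(3j+1)x$ on $[a,b]$ for $k=(i,j)$. For $j=0$ this follows from (\ref{eq:noise}). Let $j\ge1$ and $t\in[a,b]$. Choose $s\in[a,t]$ such that $Q_k>0$ on $(s+1,t]$ and either $s=a$ or $Q_k(s)=0$. By (\ref{eq:slots}) and (\ref{eq:noise}), we have $D_k(s,t)\ge\bD_k(s,t)-2x$, that is,
\[
L_k(t)\le L_k(s)+2x .
\]
If $s=a$, then $L_k(s)=0$. If $Q_k(s)=0$, then (\ref{eq:lag}) gives $L_k(s)\le L_{k^-}(s)+x$. The claim follows by induction on $j$. In particular, all lags are at most $4dx$.

{\bf No queue falls far below the plan.} Let $k\in\sigma$. If $\sigma$ is empty in the plan on $[a,b]$, then $Q_k\ge0=\bQ_k$ and we are done. Otherwise $\sigma$ is busy in the plan, and (\ref{eq:noise}) and (\ref{eq:net}) give
\[
\sum_{l\in\sigma}\frac{L_l(t)+x}{\mu_l}
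\;\ge\;\sum_{l\in\sigma}\big(\bT_l(a,t)-T_l(a,t)\big)
\;=\;(t-a)-\sum_{l\in\sigma}T_l(a,t)\;\ge\;0 .
\]
Every numerator on the left is at most $5dx$, so $L_k(t)+x\ge-5d^2\kappa x$. Now (\ref{eq:lag}) yields
\[
Q_k(t)\ge\bQ_k(t)-(2+4d+5d^2\kappa)x\ge\bQ_k(t)-Cx ,
\]
as required.
\qed

\subsubsection{The probability estimate}

\begin{lemma}\label{lem:slln}
Fix an initial state and $\epsilon>0$. There is a constant $K$ such that the following holds for every policy and every stopping time $\tau$ of the observed history. On $\{\tau<\infty\}$, with conditional probability at least $1/2$ given the history up to $\tau$,
\begin{equation}\label{eq:good}
|D_k(\tau,t)-\mu_kT_k(\tau,t)|\le\epsilon(t-\tau)+K
\end{equation}
for all $t\ge\tau$ and all classes and sources $k$.
\end{lemma}

\proof
Fix $k$. Once the other sequences are fixed, $T_k(\tau)$ is a stopping time for $N_k$, because the policy uses only the past. So the history up to $\tau$ reveals only the completed terms of $(Z^k_m)$ and the fact that the current term exceeds its elapsed part. The residual part $R$ of the current term is either bounded by a residual time in the initial state, or has a conditional tail bounded by (\ref{eq:residual}). The later terms form a fresh i.i.d.\ sequence, with counting process $\hat N$. By the strong law of large numbers,
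\[
W=\sup_{u\ge0}\big(|\hat N(u)-\mu_ku|-\epsilon u\big)
\]
is almost surely finite. Its conditional distribution does not depend on the policy, on $\tau$ or on the history.

Put $u=T_k(\tau,t)\le t-\tau$. Then $D_k(\tau,t)$ equals $0$ if $u<R$, and $1+\hat N(u-R)$ otherwise. In both cases
\[
|D_k(\tau,t)-\mu_ku|\le\epsilon u+1+\mu_kR+W .
\]
Choose $K$ so large that, for each of the $I+d$ indices $k$, the conditional probability of $1+\mu_kR+W>K$ is at most $1/(2(I+d))$. A union bound completes the proof.
\qed

\subsection{Proof of the Main Theorem}

\proof[Proof of Theorem~\ref{thm:main}]
Take the $d$ plans of Lemma~\ref{lem:plans}, and let $M$ be the largest number of pieces in any of them. Put
\[
c=\min_k\min_{0\le t\le\theta}|\bQ^k(t)|\in(0,1],\qquad\eta=\frac{c}{2C^M}.
\]
Fix the initial state, and let $K$ be given by Lemma~\ref{lem:slln} with $\epsilon=\eta/(8\theta)$. Choose an integer $n_0$ with $\eta n_0\ge\max(4K,3\mu_{\max})$.

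{\bf The policy.} A \emph{round of size $n$} can begin whenever $|Q|\ge n$. It selects the first class $k$ with $Q_k\ge n$ and follows the plan $(\bQ^k,\bT^k)$, scaled by $n$, for $\theta n$ units of time. The round \emph{succeeds} if $|Q|\ge cn/2$ throughout it and $|Q|\ge2n$ at its end. An \emph{attempt} consists of consecutive rounds of sizes $n_0,2n_0,4n_0,\ldots$, and it stops at the end of the first unsuccessful round.

At time $0$, and whenever an attempt stops, the network waits under the default rule until $|Q|\ge n_0$, and then begins a new attempt. This defines a non-idling policy. In an attempt that begins at time $\tau$, the round of size $n$ lies within $[\tau,\tau+2\theta n]$.

{\bf An attempt never stops if (\ref{eq:good}) holds at its starting time $\tau$.} Consider its round of size $n$. Subtracting two instances of (\ref{eq:good}), we see that any times $s\le t$ in this round satisfy
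\[
|D_l(s,t)-\mu_lT_l(s,t)|\le2(2\theta n\epsilon+K)\le\eta n
\]
for all classes and sources $l$. The round begins with $Q\ge ne_k$, where $k$ is the selected class. So Lemma~\ref{lem:compare} applies with $\Delta=\eta n$. Measuring time from the start of the round, we obtain
\[
|Q(t)|\ge n|\bQ^k(t/n)|-cn/2\qquad(0\le t\le\theta n).
\]
The right side is always at least $cn/2$, and at $t=\theta n$ it is at least $3n-n/2$. Hence every round succeeds.

{\bf Conclusion.} By Lemma~\ref{lem:slln}, each attempt stops with conditional probability at most $1/2$. The probability that $m$ attempts begin and stop is therefore at most $2^{-m}$, and almost surely there are only finitely many attempts. If a waiting period lasted forever, $Q$ would be bounded, and by Assumption C this has probability zero. So almost surely some attempt, begun at a finite time $\tau$, succeeds in all its rounds. At any time $t$ in its round of size $n$,
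\[
\|Q(t)\|\ge\frac{cn}{2}\ge\frac{c}{4\theta}\,(t-\tau).
\]
This proves the theorem with $\gamma=c/(4\theta)$.
\qed

\section{Conclusions and Further Work}\label{sec:concl}

Our proof uses the decomposition hypothesis only once, to obtain the plans of Lemma~\ref{lem:plans}. One may ask whether it could be avoided altogether. Under Assumptions A, B and C it cannot, as the following example shows. The example combines the cycle of Lu and Kumar~\cite{LK} with the observation in~\cite{DHV} that deterministic times can suppress a fluid instability.

Start a three station network empty, with the following three types.
\begin{itemize}
\item Type 1 arrives at times $1,2,\ldots$ and visits $\sigma_1,\sigma_2,\sigma_2,\sigma_1$, with constant service times $0.05$, $0.4$, $0.05$ and $0.45$.
\item Type 2 arrives at times $0.1,1.1,\ldots$ and needs one service of length $0.35$ at $\sigma_1$.
\item Type 3 forms a stable $M/M/1$ queue at $\sigma_3$.
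\end{itemize}
Assumptions A and B hold, and type 3 ensures Assumption C. Two jobs never meet at $\sigma_1$ or at $\sigma_2$. Hence $\|Q(t)\|/t\to0$ almost surely under every non-idling policy.

In the fluid model, keep types 2 and 3 at level zero. This leaves a share $0.65$ of $\sigma_1$ to type 1, within which we give priority to stage 4. At $\sigma_2$ we give priority to stage 2. Start with $x$ units of fluid at stage 1. Stage 2 works for a time $2x/3$, after which all the fluid, $5x/3$ units, is at stage 3. Stage 4 then works for a time $15x/13$, after which all the fluid, $15x/13$ units, is at stage 1. The cycles with $x=(13/15)^m$, $m\ge1$, have finite total duration. Joined in increasing order of size, they form a fluid solution that leaves zero.

This fluid model is thus not globally weakly stable, yet the conclusion of Theorem~\ref{thm:main} fails. In particular the model does not have FDP, so the question in~\cite{GH} of whether FDP always holds has a negative answer for $J=3$.

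The example depends on deterministic times and on a special initial state. It does not decide whether global rate stability implies global weak stability when $J\ge3$. Nor does it decide whether sufficiently random primitives make the decomposition hypothesis unnecessary.

\end{document}
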